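\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newcommand{\Ga}{\Gamma}\newcommand{\ga}{\gamma}\newcommand{\La}{\Lambda}
\newcommand{\ba}{\backslash}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}\newcommand{\F}{\mathcal F}\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}\newcommand{\mm}{\mathsf m}\newcommand{\dg}{D_\Gamma^\star}
\newcommand{\op}{\operatorname}\newcommand{\ii}{\operatorname{i}}
\newcommand{\SL}{\operatorname{SL}}\newcommand{\e}{\varepsilon}

\begin{document}
\title[Horospherical measures beyond the limit set]{Horospherical invariant measures beyond the limit set of an Anosov group}
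\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ga$ be a Zariski dense Borel Anosov subgroup of a connected semisimple real algebraic group $G$, and let $P=MAN$ be a minimal parabolic subgroup. The $NM$-invariant ergodic Radon measures on $\Ga\ba G$ that lie over the limit set are known to be the Burger--Roblin measures. We study the rest of $\Ga\ba G$. Twisting a Burger--Roblin measure by an element of the Weyl group gives a measure that is either ergodic or carried by closed orbits. An explicit entropy inequality implies ergodicity, and is equivalent to it for twists of parabolic type. New ergodic measures arise in this way in every $G$ with a simple factor of real rank at least two. We characterize those of parabolic type among all ergodic measures. The main ingredient is that a Burger--Roblin measure is, on each of its $N$-ergodic components, either ergodic or totally dissipative for every connected subgroup of $N$.
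\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a connected semisimple real algebraic group of real rank $r$, and let $P=MAN$ be a minimal parabolic subgroup. For a discrete subgroup $\Ga<G$, one would like to list the non-zero Radon measures on $\Ga\ba G$ that are invariant and ergodic under $NM$. We call them simply \emph{ergodic measures}. For lattices the list is due to Furstenberg \cite{Fu}, Veech \cite{Ve} and Dani \cite{Da}. For convex cocompact groups in rank one, Burger \cite{Bu} and Roblin \cite{Ro} proved that, up to scaling, only one ergodic measure is not carried by a closed orbit.

In this paper $\Ga$ is an \emph{Anosov subgroup}. This means that $\Ga$ is Zariski dense and word hyperbolic, and that $\partial\Ga$ embeds equivariantly in $\F=G/P$ with distinct points going to flags in general position. The image is the limit set $\La$. Put
$$\E=\{\Ga g\in\Ga\ba G: gP\in\La\}.$$
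Lee and Oh \cite{LO} proved that the $A$-quasi-invariant ergodic measures supported on $\E$ are the Burger--Roblin measures, which form a copy of $\R^{r-1}$. After partial results in \cite{LLLO}, Choi and Kim \cite{CK1,CK2} removed the hypothesis of $A$-quasi-invariance. The hypothesis on the support has remained. If $G$ is a product of rank one groups it is harmless, because all $NM$-orbits outside $\E$ are then closed \cite{CK1}. Choi and Kim remark in \cite{CK2} that this closedness does not appear to persist in general.

We show that in every other group the list of ergodic measures is longer.

\begin{thm}\label{exist}
Suppose that $G$ has a simple factor of real rank at least two. Then there is an Anosov subgroup $\Ga<G$ such that $\Ga\ba G$ carries an $(r-1)$-parameter family of mutually singular $A$-quasi-invariant ergodic measures which vanish on $\E$ and on the union of all closed $NM$-orbits. This persists under small Zariski dense deformations of $\Ga$. In $\SL_3(\R)$ it holds for every sufficiently small Zariski dense deformation of a closed surface group that is a lattice in the block $\SL_2(\R)$.
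\end{thm}

To describe the measures, let $\fa=\log A$, let $\mathcal W$ be the Weyl group with length function $\ell$ and longest element $w_0$, and let $\rho$ be the half sum of the positive roots, with multiplicities. Let $\dg$ be the set of linear forms $\psi$ on $\fa$ which dominate the growth indicator $\psi_\Ga$ and agree with it at an interior vector of the limit cone. There is a unique such unit vector $u_\psi$. Each $\psi\in\dg$ has a Patterson--Sullivan measure $\nu_\psi$ on $\La$. The Burger--Roblin measure $\mm_\psi$ is given in Iwasawa coordinates by
$$d\mm_\psi(k e^bn)=e^{\psi(b)}\,d\nu_\psi(k)\,db\,dn .$$

We identify $NM$-invariant measures on $\Ga\ba G$ with $\Ga$-invariant measures on $\HH=G/NM$. For $w\in\mathcal W$ put $U_w=N\cap wNw^{-1}$. Regard $\mm_\psi$ as a $\Ga$-invariant measure on $G/MU_w$, and define
$$\mm_{\psi,w}=(\pi_w)_*\mm_\psi,\qquad\text{where}\quad \pi_w:G/MU_w\to\HH,\quad gMU_w\mapsto gwNM .$$
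This spreads the mass at a limit point $\xi=gP$ over the Schubert cell $C_w(\xi)=gNwP/P$, as a Knapp--Stein intertwining integral does \cite{KS}. We have $\mm_{\psi,e}=\mm_\psi$. The measure $\mm_{\psi,w}$ is Radon exactly when
\begin{equation}\label{conv}
\langle\psi-\rho,\alpha\rangle<0\quad\text{for all roots $\alpha>0$ with $w^{-1}\alpha<0$}
\end{equation}
(Lemma \ref{radon}). Let $D_w$ be the set of $\psi\in\dg$ satisfying both \eqref{conv} and
\begin{equation}\label{ent}
\psi(u_\psi)\ge(\rho-w\rho)(u_\psi).
\end{equation}
In particular $D_e=\dg$. Call $w$ \emph{parabolic} if it is the longest element of the subgroup generated by some set of simple reflections. The identity and the simple reflections are parabolic.

\begin{thm}[Classification]\label{class}
Let $\Ga$ be Anosov, and let $\mm$ be an ergodic measure on $\Ga\ba G$ that is not carried by a closed orbit.
\begin{enumerate}
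\item There is an almost everywhere unique $\Ga$-equivariant measurable map $\mathsf b:\HH\to\La$. There is $w\in\mathcal W$ with $2\ell(w)<\ell(w_0)$, called the type of $\mm$, such that $gP\in C_w(\mathsf b(gNM))$ almost everywhere.
\item If the type $w$ is parabolic, the following are equivalent:
\begin{enumerate}
\item $\mm$ is proportional to $\mm_{\psi,w}$ for some $\psi\in D_w$;
\item $\mathsf b_*\mm$ has the same null sets as a Patterson--Sullivan measure;
\item $\mm$ is $A$-quasi-invariant and non-degenerate.
\end{enumerate}
\end{enumerate}
\end{thm}

Here $\mm$ is \emph{degenerate} if there is a conull set $\HH_0\subset\HH$ such that, for each $\xi\in\La$, the image of $\HH_0\cap\mathsf b^{-1}(\xi)$ in $\F$ is not Zariski dense in $C_w(\xi)$. Measures of type $e$ are those supported on $\E$, and they are never degenerate. Thus for $w=e$ the equivalence of (a) and (c) is the theorem of Lee and Oh, which our proof uses.

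\begin{thm}[Ergodicity]\label{erg}
Let $\psi\in\dg$ and $w\in\mathcal W$ satisfy \eqref{conv}. Then either $\mm_{\psi,w}$ is ergodic, or almost every $NM$-orbit is closed. It is ergodic if \eqref{ent} holds. For parabolic $w$, it is ergodic only if \eqref{ent} holds. The ergodic measure $\mm_{\psi,w}$ has type $w$, and distinct pairs $(\psi,w)$ give mutually singular ergodic measures.
\end{thm}

When $\ell(w_0)\le4$, every type has length at most one. The following is then immediate; it applies for instance to $\SL_3(\R)$, $\SL_3(\mathbb C)$, $\op{Sp}_4(\R)$ and $\op{SO}^\circ(n,2)$, $n\geq3$.

\begin{cor}
Suppose that the restricted root system of $G$ is $A_2$, $B_2$ or $BC_2$, with simple reflections $s_1,s_2$. Up to scaling, the non-degenerate $A$-quasi-invariant ergodic measures on the whole of $\Ga\ba G$ are exactly the $\mm_{\psi,w}$ with $w\in\{e,s_1,s_2\}$ and $\psi\in D_w$. Every other ergodic measure is carried by a closed orbit, or has $\mathsf b_*\mm$ singular to all Patterson--Sullivan measures.
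\end{cor}

Our results fall short of a complete list in two respects. For non-parabolic $w$ we prove neither the necessity of \eqref{ent} nor Theorem \ref{class}(2). We also do not classify the measures that fail (b). Such measures exist (Example \ref{thin}), so some hypothesis like (b) or (c) is needed.

\subsection*{Discussion on the proofs}
Theorem \ref{erg} comes from a strengthening of the ergodicity theorem of \cite{LO}. The set $\E$ is a finite disjoint union of $P^\circ$-minimal sets, permuted transitively by $M$, and $\mm_\psi$ is $N$-ergodic on each of them \cite[Theorem 1.1]{LO2}. For a connected subgroup $U<N$ normalized by $A$, let $\varphi_U(v)$ be the trace of $\op{ad}v$ on $\mathfrak n/\mathfrak u$, for $v\in\fa$.

\begin{thm}\label{uni}
Let $\psi\in\dg$, let $X\subset\E$ be $P^\circ$-minimal, and let $U<N$ be closed and connected.
\begin{enumerate}
\item The action of $U$ on $(X,\mm_\psi|_X)$ is ergodic or totally dissipative.
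\item It is ergodic if $A$ normalizes $U$, $\psi\ne\varphi_U$ and $\psi(u_\psi)\ge\varphi_U(u_\psi)$.
\item It is totally dissipative if $P$ normalizes $U$ and $\psi(u_\psi)<\varphi_U(u_\psi)$.
\end{enumerate}
\end{thm}

The closest earlier results concern real hyperbolic manifolds. Mohammadi and Oh \cite{MO} and Maucourant and Schapira \cite{MS} proved ergodicity when the critical exponent exceeds the codimension of $U$; see also \cite{Du} for recurrence. Like \cite{MO}, we use the polynomial divergence of unipotent orbits, which goes back to Ratner \cite{Ra}. We avoid estimates on return times by fixing a return first and then adapting the size of the perturbation to it. The classification also uses an argument of Adams \cite{Ad} to construct $\mathsf b$, and the method of generic points of Sarig \cite{Sa} and Raugi \cite{Rau}.

\medskip\noindent{\bf Organization:}
Section 2 contains the facts on Anosov groups that we need. Theorem \ref{uni} is proved in Sections 3 and 4. Section 5 treats the measures $\mm_{\psi,w}$, and Section 6 completes the proofs of Theorems \ref{class} and \ref{erg}. The examples are in Section 7.

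\section{Shadows and returns}
We follow the conventions of \cite{LO}. Thus $G=KAN=K(\exp\fa^+)K$, the maps $\mu$ and $\lambda$ are the Cartan and Jordan projections, and $\ii$ is the opposition involution. The group $N^+$ is opposite to $N$. For $a\in\op{int}A^+$, the map $n\mapsto a^{-1}na$ contracts $N$ and $z\mapsto aza^{-1}$ contracts $N^+$. We write $g^+=gP$ and $g^-=gw_0P$, and $\F^{(2)}$ is the set of pairs in general position. The Iwasawa cocycle is defined by $gk\in Ke^{\sigma(g,k^+)}N$ for $k\in K$, and $\beta_\xi(g,h)=\sigma(g^{-1},\xi)-\sigma(h^{-1},\xi)$. Then $d\ga_*\nu_\psi/d\nu_\psi(\xi)=e^{\psi(\beta_\xi(e,\ga))}$.

Identify $\partial\Ga$ with $\La$, and fix a word length $|\cdot|$ with Gromov product $(\cdot|\cdot)$. For each $\xi\in\La$ choose, measurably, a geodesic ray $(\xi_j)_{j\ge0}$ from $e$ to $\xi$. Let $O_R(\ga)$ be the set of $\xi\in\La$ such that some ray from $e$ to $\xi$ passes within distance $R$ of $\ga$. Put $a_\ga=\exp\mu(\ga)$. We use the following facts from \cite[\S\S4, 5, 7, 8]{LO}; the first is a form of the Morse property of \cite{KLP}.
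\begin{enumerate}
\item[(A1)] If $g$ is bounded and $g^+\in O_R(\ga)$, then $\ga^{-1}ga_\ga$ is bounded, uniformly in $\ga$. In particular $\beta_\xi(e,\ga)=\mu(\ga)+O_R(1)$ for $\xi\in O_R(\ga)$.
\item[(A2)] If $|\ga\ga'|=|\ga|+|\ga'|$, then $\mu(\ga\ga')=\mu(\ga)+\mu(\ga')+O(1)$. If $\chi$ is a simple root or $\chi\in\dg$, then $c|\ga|-C\le\chi(\mu(\ga))\le C|\ga|$ for some $c,C>0$.
\item[(A3)] If $\ga_ig_ia_i\to h$, where $g_i$ is bounded and all simple roots of $a_i\in A^+$ tend to infinity, then $\ga_i\to h^-$ in $\Ga\cup\La$.
\item[(A4)] The measure $\nu_\psi$ is $\Ga$-ergodic and atom-free, has support $\La$, and depends continuously on $\psi$. The set $\La$ is Zariski dense in $\F$.
\item[(A5)] The set $\dg$ is an analytic hypersurface of $\fa^*$ \cite{PS}. Each $\psi\in\dg$ exceeds $\psi_\Ga$ off the ray through $u_\psi$, and is the only element of $\dg$ tangent to $\psi_\Ga$ there. Also $\psi\circ\ii\in\dg$ and $u_{\psi\circ\ii}=\ii u_\psi$.
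\end{enumerate}
For (A1), write $g=kp\in KP$ and note that $a_\ga^{-1}pa_\ga$ is bounded; the case $g=k$ is the Morse property.

The diameter of $\La-\ga^{-1}O_R(\ga)$ tends to $0$ as $R\to\infty$, uniformly in $\ga$. With (A1) and (A4) this gives, for large $R$,
\begin{equation}\label{shadow}
\nu_\psi(O_R(\ga))\asymp_R e^{-\psi(\mu(\ga))},
\end{equation}
locally uniformly in $\psi$. If $\mathcal C$ is an open cone containing $u_\psi$, then $\sum_{\mu(\ga)\notin\mathcal C}e^{-\psi(\mu(\ga))}<\infty$ by (A5) and \cite[Lemma III.1.3]{Qu}. By the Borel--Cantelli lemma,
\begin{equation}\label{lln}
\mu(\xi_j)/\|\mu(\xi_j)\|\to u_\psi\quad\text{for $\nu_\psi$-a.e.\ $\xi$.}
\end{equation}

\begin{lem}\label{fatou}
Let $B\subset\La$ be Borel and $R>0$. For $\nu_\psi$-a.e.\ $\xi\in B$, we have $\nu_\psi(\ga^{-1}B)\to1$ as $|\ga|\to\infty$ subject to $\xi\in O_R(\ga)$.
\end{lem}
\begin{proof}
Let $R'\ge R$ be large. If $O_{R'}(\ga)$ meets $O_{R'}(\ga')$ and $|\ga|\le|\ga'|$, then $O_{R'}(\ga')\subset O_{R''}(\ga)$, where $R''$ depends only on $R'$. By \eqref{shadow} and the Vitali argument, the maximal inequality and hence the Lebesgue density theorem hold for these shadows. So for almost every $\xi\in B$, the proportion of $O_{R'}(\ga)$ lying outside $B$ tends to $0$. By (A1), $\ga^{-1}$ has bounded distortion on this shadow, so $\nu_\psi(\ga^{-1}O_{R'}(\ga)-\ga^{-1}B)\to0$. Finally, $\nu_\psi(\ga^{-1}O_{R'}(\ga))\to1$ as $R'\to\infty$, uniformly in $\ga$.
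\end{proof}

\begin{lem}\label{fluct}
If $0\ne\chi\in\fa^*$ and $\chi(u_\psi)\ge0$, then for $\nu_\psi$-a.e.\ $\xi$,
$$\limsup_{j\to\infty}\chi(\mu(\xi_j))/\log j=+\infty .$$
\end{lem}
\begin{proof}
By \eqref{lln} we may assume that $\chi(u_\psi)=0$. Evaluation at $u_\psi$ attains its minimum on $\dg$ at $\psi$ only. Thus the tangent space of $\dg$ at $\psi$ is the annihilator of $u_\psi$, which does not contain $\psi$. Hence there is an analytic function $c$ near $0$ with $c(0)=1$ and $\psi_s:=c(s)\psi-s\chi\in\dg$. Evaluating at $u_\psi$ gives $c(s)>1$ for $s\ne0$. So $c(s)-1\sim\kappa s^k$ for some $\kappa>0$ and $k\ge2$.

Put $Y_T(\xi)=\chi(\mu(\xi_j))$, where $j$ is the first index with $\psi(\mu(\xi_j))\ge T$; note that $j\asymp T$. Let $\Ga_T=\{\ga:T\le\psi(\mu(\ga))\le T+C\}$ with $C$ large. By (A2), the shadows $O_R(\ga)$, $\ga\in\Ga_T$, cover $\La$ with bounded multiplicity, and $Y_T=\chi(\mu(\ga))+O(1)$ on $O_R(\ga)$. Applying \eqref{shadow} to $\psi$ and to $\psi_s$, we get, uniformly for small $s$,
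$$\int e^{sY_T}d\nu_\psi\asymp e^{(c(s)-1)T}\sum_{\ga\in\Ga_T}e^{-\psi_s(\mu(\ga))}\asymp e^{(c(s)-1)T}.$$
Take $s=LT^{-1/k}$ with $L$ a large constant. For large $T$ the function $e^{sY_T}$ has mean at least $2e$ and bounded second moment. By the Paley--Zygmund inequality, $\nu_\psi\{Y_T\ge T^{1/k}/L\}$ is bounded away from $0$. So the conclusion holds on a set of positive measure. That set is $\Ga$-invariant, hence conull.
\end{proof}

\begin{lem}\label{return}
Let $\xi=g^+\in\La$. Suppose that $gu_i=\ga_ig_i$, where $u_i\to\infty$ in $N$, $\ga_i\in\Ga$ and $g_i$ is bounded. After passing to a subsequence, there are $j_i\to\infty$ such that, with $c_i=\xi_{j_i}$:
\begin{enumerate}
\item for $j\ge j_i$ we have $g_i^+\in O_R(\ga_i^{-1}\xi_j)$, with $R$ depending only on $\Ga$, and $\inf_{j\ge j_i}|\ga_i^{-1}\xi_j|\to\infty$;
\item $a_{c_i}^{-1}u_ia_{c_i}$ converges to some $\tilde u\in N$ with $(e^-,\tilde u^-)\in\F^{(2)}$.
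\end{enumerate}
\end{lem}
\begin{proof}
Let $c_i=\xi_{j_i}$ be a center of the triangle with vertices $e,\ga_i,\xi$. The vectors $\beta_\xi(e,\ga_i)$ are bounded because $\beta_\xi(g,gu_i)=0$. By (A1),
$$\beta_\xi(e,\ga_i)=\beta_\xi(e,c_i)-\beta_\xi(\ga_i,c_i)=\mu(c_i)-\mu(\ga_i^{-1}c_i)+O(1).$$
Since $\ga_i\to\infty$, both $|c_i|$ and $|\ga_i^{-1}c_i|$ tend to infinity, and (1) follows. By (A1) again, we may assume that
$$c_i^{-1}ga_{c_i}\to h\quad\text{and}\quad c_i^{-1}\ga_ig_ia_{c_i}\to h' .$$
Then $a_{c_i}^{-1}u_ia_{c_i}\to h^{-1}h'$. By (A3), $c_i^{-1}\to h^-$ and $c_i^{-1}\ga_i\to h'^-$. The geodesics from $c_i^{-1}$ to $c_i^{-1}\ga_i$ pass at bounded distance from $e$. So $h^-$ and $h'^-$ are distinct points of $\La$, and are in general position.
\end{proof}

\subsection*{Duality and recurrence}
Let $H<G$ be closed and unimodular. The $H$-invariant Radon measures on $\Ga\ba G$ correspond to the $\Ga$-invariant Radon measures on $G/H$, and we use one symbol for both. This correspondence respects ergodicity, and also properness of orbit maps. An action is \emph{totally dissipative} if almost every orbit map is proper.

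We will use Hopf's recurrence theorem: if $B$ is Borel, then for almost every $x\in B$ whose orbit map is not proper, the set $\{h\in H:xh\in B\}$ is unbounded. Indeed, let $B'$ be the set of $x\in B$ for which this set lies in a given compact $Q$. Then $\int_{B'}\int_Hf(xh)\,dh\,dx\le\op{vol}(Q)\int f$ for all continuous $f\ge0$ of compact support. So almost every point of $B'$ has a proper orbit map.

\section{The dichotomy for unipotent subgroups}
We prove Theorem \ref{uni}(1). Put $\nu=\nu_\psi$ and $\mm=\mm_\psi|_X$. The measure $\mm$ is $P^\circ$-quasi-invariant and $N$-ergodic. In this section the letters $U,V,Z$ denote closed connected subgroups of $N$.

Let $\overline U$ be the closed group of all $n\in N$ acting trivially on $L^\infty(X,\mm)^U$. Call $U$ \emph{full} if $\overline U{}^\circ=U$. The group $\overline U{}^\circ$ is always full, and has the same invariant functions as $U$. Choose a $U$-invariant Borel function $F:X\to[0,1]$ that generates the $\sigma$-algebra of $U$-invariant sets modulo null sets. Then $\overline U$ is the stabilizer of $F$ in $N$.

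Let $H<P^\circ$ be a closed subgroup that contains and normalizes $U$, and put $F_x(h)=F(xh)$ for $h\in H$. The function $F_x$ lies in the Polish space of left $U$-invariant elements of $L^1_{\rm loc}(H)$. The group $H/U$ acts continuously on this space, and $F_{xh}=F_x(h\,\cdot)$.

\begin{lem}\label{const}
Suppose that $Z\subset H$, that $[Z,N]\subset U$, and that $UZ$ is ergodic. Then for almost every $x$, each $n\in H\cap N$ with $F_{xn}=F_x$ belongs to $\overline U$.
\end{lem}
\begin{proof}
The stabilizer $L_x$ of $F_x$ in $H\cap N$ is a closed group containing $U$. It is a Borel function of $x$, and $L_{xh}=h^{-1}L_xh$. Hence $x\mapsto L_x$ is $UZ$-invariant, and is almost everywhere equal to one group $L$. If $l\in L$, then $F(xlh)=F(xh)$ for almost all $(x,h)$. By Fubini's theorem, $h^{-1}lh\in\overline U$ for almost every $h\in H$. Letting $h\to e$ gives $l\in\overline U$.
\end{proof}

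Let $\mathcal S$ be the set of $U$ that are neither ergodic nor totally dissipative, and suppose that $\mathcal S\neq\emptyset$. Among the subgroups that are normal in $P^\circ$ and lie in some member of $\mathcal S$, choose $V$ of maximal dimension. Then $V\ne N$. Let $Z$ be the preimage of the center of $N/V$. It is normal in $P^\circ$ and strictly contains $V$.

Suppose that $V\subset U\in\mathcal S$. Then $UZ$ is not totally dissipative, and $UZ\notin\mathcal S$ by the choice of $V$. So $UZ$ is ergodic, and Lemma \ref{const} applies. The set of points with non-proper $U$-orbit map is $UZ$-invariant, hence conull.

From now on, $U$ has minimal dimension among the full members of $\mathcal S$ that contain $V$.

\subsection*{Perturbation inside $P$}
\begin{prop}\label{normal}
The group $U$ is normal in $P^\circ$, and hence $U=V$.
\end{prop}
\begin{proof}
Suppose not, and let $H$ be the normalizer of $U$ in $N$. It is connected and contains $Z$. There is $Y\in\op{Lie}P$ that normalizes $\mathfrak h$ but not $\mathfrak u$. This is clear if $H=N$. Otherwise it holds because a proper subalgebra of $\mathfrak n$ is smaller than its normalizer. The group
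$$U_0=\bigcap_{s\in\R}e^{sY}Ue^{-sY}$$
is connected, normal in $H$, properly contained in $U$, and contains $V$.

We claim that for every compact $B\subset X$ and almost every $x\in B$, the set $\{u\in U:xu\in B\}$ is unbounded modulo $U_0$. If not, there are a compact set $B_1$ of positive measure and a compact $Q\subset U$ such that $B_1u\cap B_1=\emptyset$ for all $u\in U-U_0Q$. Almost every point of $B_1$ has unbounded $U$-returns to $B_1$, hence unbounded $U_0$-returns to $B_1Q^{-1}$. So $U_0$ is not totally dissipative. On the other hand, the $U_0$-invariant set $B_1U_0$ is disjoint from its translate by any $u\in U-U_0Q$. Thus $\overline{U_0}$ does not contain $U$, while $\overline{U_0}\subset\overline U$. So $\overline{U_0}{}^\circ$ is a full member of $\mathcal S$ that contains $V$ and is smaller than $U$. This contradiction proves the claim.

By Lusin's theorem, $x\mapsto F_x\in L^1_{\rm loc}(H)$ is continuous on a compact set $B$ of positive measure. By the theorems of Lebesgue and Egorov, there is a compact $B'\subset B$ of positive measure on which
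\begin{equation}\label{dens}
t^{-1}\op{Leb}\{s\in[0,t]:xe^{sY}\in B\}\to1\quad\text{uniformly as $t\to0$.}
\end{equation}
Apply the claim to small pieces of $B'$. For almost every $x\in B'$ we get $u_i\in U$, tending to infinity modulo $U_0$, with $x_i:=xu_i\in B'$ and $x_i\to x$. Put
$$y_i(s)=e^{-s\op{ad}Y}\log u_i\ \bmod\mathfrak u\ \in\mathfrak h/\mathfrak u .$$
Since $x_ie^{sY}=xe^{sY}(e^{-sY}u_ie^{sY})$, we have
\begin{equation}\label{shear}
F_{x_ie^{sY}}=F_{xe^{sY}}(\exp y_i(s)\,\cdot).
\end{equation}
The $y_i$ vanish at $0$ and tend to infinity in a space of analytic functions isomorphic to $\mathfrak u/\mathfrak u_0$. So there are $t_i\to0$ with $\sup_{[0,t_i]}\|y_i\|=1$.

Choose $d$ such that the $d$-jet at $0$ is injective on this space. On $[0,t_i]$, the Taylor polynomial of $y_i$ of degree $d$ has supremum $\gg\|y_i\|t_i^d$, and the remainder is $O(\|y_i\|t_i^{d+1})$. Hence, along a subsequence, $\tau\mapsto y_i(t_i\tau)$ converges uniformly on $[0,1]$ to a non-zero polynomial $y$ with $y(0)=0$.

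Given $\tau\in[0,1]$, use \eqref{dens} to find $\tau_i\to\tau$ such that $xe^{t_i\tau_iY}$ and $x_ie^{t_i\tau_iY}$ both lie in $B$. Passing to the limit in \eqref{shear} gives $F_x=F_x(\exp y(\tau)\,\cdot)$. By Lemma \ref{const}, the non-constant path $\exp y(\tau)$ in $H/U$ lies in $\overline U/U$. This contradicts fullness.
\end{proof}

\subsection*{Perturbation along the limit set}
Now $U=V$ is normalized by $A$, and hence so is $\overline V$. A closed subgroup of $N$ normalized by $A$ is connected, so $\overline V=V$. Take $H=P^\circ$. The next proposition contradicts Lemma \ref{const}, and so proves Theorem \ref{uni}(1).

\begin{prop}
For $x$ in a set of positive measure, there is $n\in N-V$ with $F_{xn}=F_x$.
\end{prop}
\begin{proof}
Extend $F$ by zero and lift it to $G$. Choose a Borel section $\mathsf k:\La\to K$, and apply Lusin's theorem to $\mathsf k$ and to $\xi\mapsto F(\mathsf k(\xi)\,\cdot)\in L^1_{\rm loc}(P)$. We get a compact $B\subset\La$ with $\nu(B)>0$ such that $g\mapsto F_g$ is continuous on $\{g:g^+\in B\}$. Let $B'\subset B$ be a compact set of positive measure on which the convergence in Lemma \ref{fatou} is uniform, for the $R$ of Lemma \ref{return}.

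By recurrence, for almost every $g$ with $\Ga g\in X$ and $\xi:=g^+\in B'$, we have
$$gu_i=\ga_ig_i,\qquad u_i\to\infty\text{ in }V,\quad g_i\to g,\quad g_i^+\in B' .$$
Write $a_j=a_{\xi_j}$. Let $j_i$ and $\tilde u=\lim\tilde u_i$ be as in Lemma \ref{return}, where $\tilde u_i=a_{j_i}^{-1}u_ia_{j_i}$.

Write each $q$ in the open set $N^+P$ as $q=\mathsf z(q)\mathsf l(q)\mathsf n(q)\in N^+\cdot MA\cdot N$. The complex big cell is the non-vanishing locus of a matrix coefficient, namely that of the line $\wedge^{\dim\mathfrak n}\mathfrak n$. Taking for $D$ a power of this coefficient, we have
$$\log\mathsf n(q)\bmod\mathfrak v=S(q)/D(q),$$
where $S:G\to\mathfrak n/\mathfrak v$ and $D:G\to\R$ are polynomial. Here $D$ does not vanish on $N^+P$, equals $1$ on $N$, and is invariant under conjugation by $A$. Consequently $S(aqa^{-1})=\op{Ad}(a)S(q)$ for $a\in A$, and $S=0$ on $V$. Consider
$$S_{i,j}(z)=S(u_i^{-1}a_jza_j^{-1}),\qquad z\in N^+,\ j\ge j_i .$$
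These are polynomials of bounded degree in $\log z$. Fix a norm on the space of such polynomials. We record three properties.

First, $S_{i,j}\to0$ as $j\to\infty$ with $i$ fixed, because $S(u_i^{-1})=0$.

Second, $\|S_{i,j+1}\|\ge c\|S_{i,j}\|$ for a constant $c>0$, because $a_j^{-1}a_{j+1}$ is bounded.

Third, $\|S_{i,j_i}\|\to\infty$. Indeed, $S_{i,j_i}(z)=\op{Ad}(a_{j_i})S(\tilde u_i^{-1}z)$, and $\op{Ad}(a_{j_i})$ expands $\mathfrak n/\mathfrak v$ by factors tending to infinity. So it suffices to see that $z\mapsto S(\tilde u^{-1}z)$ is not identically zero. By Lemma \ref{return}(2), the set $N^+MA\,\tilde u^{-1}N^+$ is open in $G$. Since $\mathsf n$ is left $N^+MA$-invariant, the values $\mathsf n(\tilde u^{-1}z)$ fill an open subset of $N$. This subset is not contained in $V$.

Let $l_i$ be the first $j\ge j_i$ with $\|S_{i,j}\|\le1$. The three properties show that $l_i-j_i\to\infty$ and that, along a subsequence, $S_{i,l_i}$ converges to a non-zero polynomial $\Phi$. By (A1) we may also assume that $h_i:=\xi_{l_i}^{-1}ga_{l_i}\to h$. Since $\La$ is Zariski dense, there is $z\in N^+$ with $(hz)^+\in\La$ and $\Phi(z)\ne0$.

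Apply Lemma \ref{fatou} at $\xi$ and at $g_i^+$, using Lemma \ref{return}(1) and the uniformity on $B'$. We get
$$\nu\big(\xi_{l_i}^{-1}(B\cap\ga_iB)\big)\to1 .$$
As $\nu$ has support $\La$, there are $z_i\to z$ in $N^+$ with $(h_iz_i)^+\in\xi_{l_i}^{-1}(B\cap\ga_iB)$. Put $z_i'=a_{l_i}z_ia_{l_i}^{-1}$ and $q_i=u_i^{-1}z_i'$. Then $z_i'\to e$ and $(gz_i')^+\in B\cap\ga_iB$.

By (A2) and $l_i-j_i\to\infty$, we have $a_{j_i}^{-1}q_ia_{j_i}\to\tilde u^{-1}\in N$. Therefore $q_i\in N^+P$ for large $i$, and
$$\mathsf z(q_i)\to e,\qquad\mathsf l(q_i)\to e,\qquad\log\mathsf n(q_i)\bmod\mathfrak v\to\Phi(z).$$
Since $gz_i'=\ga_ig_iq_i$, we have
$$F_{gz_i'}=F_{g_i\mathsf z(q_i)}\big(\mathsf l(q_i)\mathsf n(q_i)\,\cdot\big).$$
Both $gz_i'$ and $g_i\mathsf z(q_i)$ lie over $B$ and tend to $g$. Hence $F_g=F_g(n\,\cdot)$ for any $n\in N$ with $\log n\equiv\Phi(z)\bmod\mathfrak v$, and such an $n$ is not in $V$.
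\end{proof}

\section{The entropy threshold}
Let $U<N$ be connected and normalized by $A$. Put $\chi=\psi-\varphi_U$, and regard $\mm=\mm_\psi$ as a measure on $G/U$. The group $A$ acts on $G/U$ on the right, and
\begin{equation}\label{scale}
\mm(Ee^v)=e^{\chi(v)}\mm(E)\qquad(v\in\fa).
\end{equation}
In view of Theorem \ref{uni}(1), the next two propositions give parts (2) and (3) of that theorem. For (3), note that $M$ permutes the $P^\circ$-minimal sets transitively, so the same alternative holds on all of them.

\begin{prop}
If $\chi\ne0$ and $\chi(u_\psi)\ge0$, then almost no orbit map is proper.
\end{prop}
\begin{proof}
Otherwise there are a compact $E\subset G/U$ of positive measure and $C>0$ with $\sum_\ga1_E(\ga y)\le C$ for all $y$. Put $E_\ga=\{y\in E:y^+\in O_R(\ga)\}$. By (A1), $\ga^{-1}E_\ga\subset Qa_\ga^{-1}$ for a fixed compact $Q\subset G/U$. Let
$$\Ga_+=\{\ga:\chi(\mu(\ga))\ge(r+1)\log(2+\|\mu(\ga)\|)\}.$$
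The sets $\ga^{-1}E_\ga$ have multiplicity at most $C$. Group the elements of $\Ga_+$ according to the unit cube of $\fa\simeq\R^r$ that contains $\mu(\ga)$. Then \eqref{scale} gives
$$\sum_{\ga\in\Ga_+}\mm(E_\ga)\le C\,\mm\Big(\bigcup_{\ga\in\Ga_+}Qa_\ga^{-1}\Big)\ll\sum_{v\in\Z^r}(2+\|v\|)^{-r-1}<\infty .$$
So almost every $y\in E$ lies in only finitely many $E_\ga$ with $\ga\in\Ga_+$. This contradicts Lemma \ref{fluct}.
\end{proof}

\begin{prop}\label{nec}
If $U$ is normal in $P$ and is ergodic on each $P^\circ$-minimal subset of $\E$, then $\chi(u_\psi)\ge0$.
\end{prop}
\begin{proof}
The group $P/U$ acts on $G/U$ on the right. Let $\tau(manU)=e^{\chi(\log a)}$, so that $\mm(Es)=\tau(s)\mm(E)$ for $s\in P/U$.

\emph{Step 1: averaging operators.} This step is modeled on the $L^1$ criterion for ergodicity of Markov operators \cite{De}. Fix a large $R_0$. Let $\theta:(\Ga\cup\La)\times\La\to[0,1]$ be continuous, zero near the diagonal of $\La$, and equal to $1$ where $(\ga|\xi)\le R_0$. If $\theta(\ga,\ga\xi)\ne0$, then $\ga^{-1}$ is at bounded distance from the ray $(\xi_j)$. Hence the operators
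$$T_nf(y)=\sum_{|\ga|\le n}\theta(\ga,y^+)f(\ga^{-1}y)$$
on $L^1(G/U,\mm)$ have norm $O(n)$. For fixed $\ga_0$, we have $\theta(\ga\ga_0^{-1},\cdot)-\theta(\ga,\cdot)\to0$ uniformly as $\ga\to\infty$. Reindexing the sum shows that $\|T_n(f\circ\ga_0^{-1}-f)\|_1=o(n)$. By ergodicity and the Hahn--Banach theorem, $\|T_nf\|_1=o(n)$ whenever $f$ has integral zero on each of the finitely many ergodic components.

\emph{Step 2: an almost semi-invariant function.} Give $AN/U$ a left invariant Riemannian metric that is invariant under conjugation by $M$, and let $d(s)$ be the distance from $e$ to $s$. For $k\in K$ and $s\in AN/U$ put $f(ks)=e^{-\kappa d(s)}$, with $\kappa$ so large that $f\in L^1(\mm)$. The function $f_n=T_nf$ is positive over $\La$ and right $M$-invariant. It satisfies
\begin{equation}\label{harnack}
|\log f_n(ys)-\log f_n(y)|\le\kappa d(s)\qquad(s\in AN/U).
\end{equation}
The operator $T_n$ commutes with right translations, and $AN$ preserves each component. So Step 1 gives $\|\tau(s)f_n(\cdot\,s)-f_n\|_1=o(n)$ for each $s\in AN/U$. For a compact $Q\subset P/U$ with $MQM=Q$, put
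$$\Delta_n^Q(y)=\sup_{s\in Q}\big|\log\big(\tau(s)f_n(ys)/f_n(y)\big)\big| .$$
By \eqref{harnack}, the functions of $s$ appearing here are uniformly bounded and equicontinuous. Therefore
$$\sum_{|\ga|\le n}\int\theta(\ga,\ga y^+)\Delta_n^Q(\ga y)f(y)\,d\mm(y)=\int\Delta_n^Qf_n\,d\mm=o(n).$$
For a suitable larger $Q'$, we have $\Delta_n^Q(y)\le2\Delta_n^{Q'}(ys)$ whenever $d(s)\le1$. With $\mathsf k:\La\to K$ a Borel section, it follows that
$$\sum_{|\ga|\le n}\int\theta(\ga,\ga\xi)\Delta_n^Q(\ga\mathsf k(\xi)U)\,d\nu_\psi(\xi)=o(n).$$
Put $z(\ga,\xi)=\ga\mathsf k(\ga^{-1}\xi)U$, a point over $\xi$. Changing variables and using (A1), we obtain
\begin{equation}\label{sum}
\sum_{|\ga|\le n}e^{-\psi(\mu(\ga^{-1}))}\int\theta(\ga,\xi)\Delta_n^Q(z(\ga,\xi))\,d\nu_\psi(\xi)=o(n).
\end{equation}

\emph{Step 3: telescoping.} Choose $(\xi,\eta)$ with law $\nu_\psi\times\nu_{\psi\circ\ii}$, conditioned on $(\xi|\eta)\le R_0/2$. As $R_0$ is large, this event has positive probability and implies that $\theta(\eta_j,\xi)=1$ for all $j$. Put $z_j=z(\eta_j,\xi)$. Then $z_{j+1}=z_js_j$, with $s_j$ in a fixed compact set $Q$ as above. By (A1), the $\fa$-component of $s_0\cdots s_{n-1}$ is
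$$\sigma(\eta_n,\eta_n^{-1}\xi)=-\mu(\eta_n^{-1})+O(1).$$
Hence
$$\chi(\mu(\eta_n^{-1}))\ge\log f_n(z_n)-\log f_n(z_0)-\sum_{j<n}\Delta_n^Q(z_j)-O(1).$$
The term $\ga=\eta_n$ in the definition of $T_n$ shows that $f_n(z_n)\ge1$. By \eqref{harnack}, the expectation of $f_n(z_0)$ is $\ll\|f_n\|_1\ll n$. By \eqref{shadow}, the probability that $\eta_j=\ga$ is $\ll e^{-\psi(\mu(\ga^{-1}))}$, so the last sum has expectation $o(n)$ by \eqref{sum}. Thus the negative part of $\chi(\mu(\eta_n^{-1}))/n$ tends to $0$ in probability. By \eqref{lln} for $\psi\circ\ii$, the direction of $\mu(\eta_n^{-1})$ tends to $u_\psi$. Its norm is $\asymp n$, so $\chi(u_\psi)\ge0$.
\end{proof}

\section{Twisted Burger--Roblin measures}
We represent elements of $\mathcal W$ in $K$. The group $U_w$ is normalized by $MA$. The roots of $\mathfrak n/\mathfrak u_w$ are the $\alpha>0$ with $w^{-1}\alpha<0$, so $\varphi_{U_w}=\rho-w\rho$. If $w$ is parabolic, then $U_w$ is the unipotent radical of a parabolic subgroup containing $P$, and is therefore normal in $P$.

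\begin{lem}\label{radon}
The measure $\mm_{\psi,w}$ is Radon if and only if \eqref{conv} holds. In that case it is $A$-semi-invariant and has no atoms on $\HH$.
\end{lem}
\begin{proof}
Let $N_w=N\cap wN^+w^{-1}$. In the coordinates $kne^bU_w$ with $n\in N_w$, the measure $\mm_\psi$ on $G/U_w$ is $e^{(\psi-\rho+w\rho)(b)}d\nu_\psi(k)\,dn\,db$. Put $z=w^{-1}nw\in N^+\cap w^{-1}Nw$. In the coordinates $\HH=\F\times\fa$, the map $\pi_w$ sends $kne^b$ to
$$\big(kwz^+,\ b'\big),\qquad b'=\sigma(z,e^+)+w^{-1}b .$$
Put $\psi'=\rho+w^{-1}(\psi-\rho)$. Then $\mm_{\psi,w}=e^{\psi'(b')}d\eta\,db'$, where $\eta$ is the image in $\F$ of $e^{-\psi'(\sigma(z,e^+))}d\nu_\psi(k)\,dz$. The total mass of $\eta$ is
$$\int_{N^+\cap w^{-1}Nw}e^{-\psi'(\sigma(z,e^+))}\,dz .$$
By the Gindikin--Karpelevich formula \cite[Ch.~IV, \S6]{He}, this is a product of rank one integrals. It is finite exactly when $\langle\psi'-\rho,\alpha'\rangle>0$ for all roots $\alpha'>0$ with $w\alpha'<0$. With $\alpha=-w\alpha'$, this is \eqref{conv}. The other assertions follow from the formula for $\mm_{\psi,w}$.
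\end{proof}

\begin{proof}[Proof of Theorem \ref{erg}, except for its last sentence]
Since $M$ normalizes $U_w$, the same alternative of Theorem \ref{uni}(1) holds for $U_w$ on all $P^\circ$-minimal sets. If it is the ergodic one, then $\Ga$ is ergodic on $(G/MU_w,\mm_\psi)$, and hence on its factor $(\HH,\mm_{\psi,w})$.

Suppose that it is the dissipative one. For $0\le f\in C_c(\HH)$, the function $f\circ\pi_w$ is $\mm_\psi$-integrable by Lemma \ref{radon}. So $\sum_\ga f(\ga\pi_w(y))<\infty$ almost everywhere. Thus almost every $\Ga$-orbit in $\HH$ is locally finite, and almost every $NM$-orbit is closed. Having no atoms on $\HH$, the measure $\mm_{\psi,w}$ is then not ergodic.

Condition \eqref{conv} implies that $\psi\ne\rho-w\rho$. This is clear for $w=e$. For $w\neq e$, equality would give $\langle\psi-\rho,\alpha\rangle=-\langle\rho,w^{-1}\alpha\rangle>0$ for the roots $\alpha$ in \eqref{conv}. Parts (2) and (3) of Theorem \ref{uni} now give the assertions about \eqref{ent}.
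\end{proof}

\section{Boundary maps and classification}
Let $\mm$ be an ergodic measure not carried by a closed orbit. An orbit of atoms of an invariant Radon measure is closed. So $\mm$ has no atoms on $\HH$, and the action of $\Ga$ on $(\HH,\mm)$ is conservative.

\begin{lem}\label{bdry}
There is an almost everywhere unique equivariant measurable map $\HH\to\op{Prob}(\La)$. Its values are Dirac masses $\delta_{\mathsf b(y)}$.
\end{lem}
\begin{proof}
As $\Ga$ acts properly on $G$, there are equivariant measurable maps $(G,\mm)\to\op{Prob}(\La)$. They form a weak-$*$ compact convex set on which the amenable group $NM$ acts. A fixed point gives an equivariant map on $\HH$.

Let $y\mapsto\vartheta_y$ be any such map. By Lusin's theorem and recurrence, for almost every $y$ there are $\ga_i\to\infty$ with $\ga_i^{-1}y\to y$ and $\ga_i^{-1}\vartheta_y\to\vartheta_y$. We may assume that $\ga_i\to\xi$, $\ga_i^{-1}\to\eta$ and $\ga_i^{-1}\xi\to\eta'$. The maps $\ga_i^{-1}$ converge to $\eta$ on $\La-\{\xi\}$, so $\vartheta_y$ is carried by $\{\eta,\eta'\}$.

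If $\eta\ne\eta'$, then $\xi\in O_R(\ga_i)$ for some $R$ and all $i$. By the Bruhat decomposition, $y=gwNM$ with $g^+=\xi$ and $w\in\mathcal W$. Then
$$\ga_i^{-1}y=(\ga_i^{-1}ga_{\ga_i})\,w\,(w^{-1}a_{\ga_i}^{-1}w)NM$$
leaves every compact subset of $\HH$, by (A1). This is a contradiction, so $\vartheta_y$ is a Dirac mass. Applying this to the average of two equivariant maps gives uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}(1)]
The relative position of $\mathsf b(y)$ and $y^+$ is a $\Ga$-invariant function of $y$, so it is a constant $w$. The map $gMU_w\mapsto(g^+,gwNM)$ identifies $G/MU_w$ with the set of pairs $(\xi,y)$ such that $y^+\in C_w(\xi)$. So $y\mapsto(\mathsf b(y),y)$ carries $\mm$ to a $\Ga$-invariant ergodic measure $\mm^\flat$ on $G/MU_w$. It lies over $\La$ and satisfies $(\pi_w)_*\mm^\flat=\mm$. It is Radon because $\pi_w$ is continuous.

The measure $\mm^\flat$ has no atoms, so it is conservative. As $M$ is compact, $\mm^\flat$-almost no $U_w$-orbit map in $\Ga\ba G$ is proper. Lemma \ref{return} therefore provides $\tilde u\in U_w\cap P^+w_0P^+$, where $P^+=MAN^+$. With $v=ww_0^{-1}$ we have $U_w\subset vP^+v^{-1}$, so $w_0\in P^+vP^+v^{-1}P^+$. By the multiplication rule for Bruhat cells, $\ell(w_0)\le2\ell(v)$, and equality would force $w_0=vv^{-1}=e$. Since $\ell(v)=\ell(w_0)-\ell(w)$, we get $2\ell(w)<\ell(w_0)$.
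\end{proof}

\begin{proof}[End of the proof of Theorem \ref{erg}]
Suppose that $\mm=\mm_{\psi,w}$ is Radon and ergodic. Disintegrate $\mm_\psi$ along $\pi_w$. The conditional measures are probability measures and form an equivariant family. By Lemma \ref{bdry}, their images in $\La$ are the masses $\delta_{\mathsf b(y)}$. Hence $\mm$ has type $w$ and $\mm^\flat=\mm_\psi$. By \eqref{scale}, $\mm^\flat$ determines $\psi$ even up to scaling. So distinct pairs give non-proportional ergodic measures, which are mutually singular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}(2)]
Put $V=U_w$, which is normal in $P$. If (a) holds, then $\mm^\flat$ is proportional to $\mm_\psi$, and the conditional measures on the Schubert cells are in the Lebesgue class. So (a) implies (b) and (c).

\emph{(b) implies (a).} Every Patterson--Sullivan measure on $\La$ is some $\nu_\psi$ \cite{LO}. View $\mm^\flat$ as an $MV$-invariant measure on $\Ga\ba G$. For a compactly supported continuous probability density $\phi$ on $P$, let $\mm^\flat*\phi$ be the corresponding average of right translates. This is a $V$-invariant Radon measure for which almost no $V$-orbit map is proper. By (b), it is absolutely continuous with respect to $\mm_\psi$.

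Hence $\mm_\psi$ is not totally dissipative for $V$. By Theorem \ref{uni}(1) and the action of $M$, it is $V$-ergodic on each $P^\circ$-minimal set $X$. So $\mm^\flat*\phi$ is a linear combination of the finitely many measures $\mm_\psi|_X$. Letting $\phi\to\delta_e$, the same holds for $\mm^\flat$. By $M$-invariance, $\mm^\flat$ is proportional to $\mm_\psi$. Lemma \ref{radon} and Proposition \ref{nec} give $\psi\in D_w$.

\emph{(c) implies (b).} Lift $\mm^\flat$ to an $M$-invariant measure on $G/V$. The group $P/V$ acts on the right, simply transitively on the fibers of $G/V\to\F$. Let $\nu$ be a probability measure with the same null sets as $\mathsf b_*\mm$.

The stabilizer in $\Ga$ of a point of $\La$ is finite or virtually generated by a loxodromic element, so it acts properly on the fiber. By conservativity, $\nu$ has no atoms. Hence almost all stabilizers are finite. The orbit relation of $\Ga$ on $(\La,\nu)$ is amenable \cite{Ad}. By \cite{CFW}, on an invariant conull set $\La'$ it is an increasing union of Borel equivalence relations $\mathcal R_n$ with finite classes.

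Say that a point $y\in G/V$ over $\La'$ is \emph{generic} for a Radon measure $\mm'$ if
$$\sum_{\ga:\,(\ga y^+,y^+)\in\mathcal R_n}f(\ga y)\ \Big/\sum_{\ga:\,(\ga y^+,y^+)\in\mathcal R_n}f'(\ga y)\ \longrightarrow\ \mm'(f)/\mm'(f')$$
for all $f,f'\in C_c(G/V)$ with $\mm'(f')\ne0$. If $\mm'$ is $\Ga$-invariant, ergodic and lies over $\La'$, then $\mm'$-almost every point is generic, by the reverse martingale theorem. A generic point determines $\mm'$ up to scaling. If $y$ is generic for $\mm'$ and $s\in P/V$, then $ys$ is generic for the translate $\mm's$.

Take a typical $\Ga$-ergodic component $\mm'$ of $\mm^\flat$ on $G/V$. Its $M$-average is proportional to $\mm^\flat$, because $\mm^\flat$ is ergodic on $G/MV$. Let $\mathcal G$ be its set of generic points, so that $\mathcal GM$ is conull for $\mm^\flat$. Let $H<P/V$ be the closed group of all $s$ such that $\mm's$ is proportional to $\mm'$. Any two points of $\mathcal G$ in the same fiber differ by an element of $H$.

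By uniqueness, $\mathsf b$ is $A$-invariant, so $\mm^\flat$ is $A$-quasi-invariant. Fix $a\in\op{int}A^+$. Then $\mathcal GaM$ is conull too, so $t=am\in H$ for some $m\in M$. Let $ln\in H$, with $l\in MA$ and $n\in N/V$. Along a sequence of exponents $k\to\infty$ with $m^k\to e$, we have $t^{-k}(ln)t^k\to l$. Therefore $H=U'(H\cap MA)$, where $U'=H\cap(N/V)$. The closed group $U'$ is contracted by $t$, so it is connected, hence algebraic.

If $y\in\mathcal G$ lies over $\xi$, then all points of $\mathcal GM$ over $\xi$ lie in $yU'MA$. Their images in $C_w(\xi)\simeq N/V$ lie in the subvariety $yU'wP/P$. Non-degeneracy forces $U'=N/V$. So $N$ scales $\mm'$ by a character. This character is invariant under conjugation by $t$, and is thus trivial. Hence $\mm^\flat$ is $N$-invariant. It is now an $A$-quasi-invariant ergodic measure supported on $\E$. By the main theorem of \cite{LO} it is proportional to some $\mm_\psi$, which gives (b).
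\end{proof}

\section{Examples}
Let $\alpha$ be a simple root, and put $\varphi=\rho-s_\alpha\rho=\rho(\alpha^\vee)\alpha$. Let $\omega$ be the fundamental weight of some other simple root. Let $\Ga_0$ be a non-abelian free group or a closed hyperbolic surface group, and let $\varrho:\Ga_0\to G$ be a Borel Anosov representation, not necessarily Zariski dense. Let $h(\varrho)$ be the exponential growth rate of the number of conjugacy classes $[\ga]$ with $\omega(\lambda(\varrho\ga))\le T$.

\begin{lem}\label{crit}
Suppose that
\begin{equation}\label{super}
\inf_{\ga\ne e}\ h(\varrho)\,\omega(\lambda(\varrho\ga))/\varphi(\lambda(\varrho\ga))>1 .
\end{equation}
Then for every Zariski dense $\varrho'$ near $\varrho$, the group $\Ga=\varrho'(\Ga_0)$ is Anosov, and $D_{s_\alpha}$ has non-empty interior in $\dg$.
\end{lem}
\begin{proof}
Anosov representations form an open set \cite{GW}. Given $\e>0$, all $\varrho'$ near $\varrho$ satisfy $\|\lambda(\varrho'\ga)-\lambda(\varrho\ga)\|\le\e\|\lambda(\varrho\ga)\|$ for all $\ga$ \cite[\S6]{BCLS}. So \eqref{super} is an open condition. For Zariski dense $\varrho'$, the form $\psi=h(\varrho')\omega$ belongs to $\dg$ \cite{Sam}. It satisfies $\langle\psi,\alpha\rangle=0<\langle\rho,\alpha\rangle$. By \eqref{super}, it exceeds $\varphi$ at every non-zero vector of the limit cone. Both inequalities persist for nearby $\psi$.
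\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
If $\psi\in D_{s_\alpha}$, then $\mm_{\psi,s_\alpha}$ is ergodic, $A$-quasi-invariant and without atoms on $\HH$. So it vanishes on the union of the closed orbits. It vanishes on $\E$ because $s_\alpha\notin\{e,w_0\}$, so that $C_{s_\alpha}(\xi)\cap\La=\emptyset$ for $\xi\in\La$. Zariski dense representations of a non-abelian free group are dense in the space of all representations into $G$ \cite{AB}. By Theorem \ref{erg} and Lemma \ref{crit}, it therefore suffices to find $\varrho$ satisfying \eqref{super}.

\emph{Case 1: the restricted root system has a component of type $A_2$.} Let $d$ be its root multiplicity, $\alpha,\alpha'$ its simple roots, and $\omega$ the fundamental weight of $\alpha'$. The root spaces of $\pm\alpha_0$, where $\alpha_0=\alpha+\alpha'$, generate $\mathfrak{so}(d+1,1)$. On the corresponding subgroup, $\alpha_0\circ\lambda$ is the hyperbolic translation length. On the line $\R\alpha_0^\vee$ we have $\alpha=\alpha'=\omega=\alpha_0/2$ and $\varphi=d\alpha_0/2$. So a convex cocompact subgroup with critical exponent $\delta$ is Borel Anosov in this simple factor, and the ratio in \eqref{super} equals $2\delta/d$. For $\SL_3(\R)$ and a closed surface group it equals $2$, which proves the last assertion of the theorem.

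Free convex cocompact groups with $\delta>d/2$ exist (cf.\ \cite{Be}). Indeed, take the orientation preserving subgroup of the group generated by the inversions in the spheres of radius $1/4$ centered at the points of $\Z^d\cap[0,L]^d$. The inversion at $p$ has derivative $\gg|p-q|^{-2}$ on the ball at $q$. Moreover $\sum_{p\ne q}|p-q|^{-d}\to\infty$ as $L\to\infty$, uniformly in $q$. So for large $L$, the sum of the $(d/2)$-th powers of the derivatives over reduced words of length $n$ grows exponentially, and $\delta>d/2$. Lift this free group to $G$, and take any Borel Anosov Schottky representation in each remaining non-compact factor.

\emph{Case 2: some component of rank at least two is not of type $A_2$.} Let $\theta_1,\dots,\theta_k$ be Kostant's cascade of strongly orthogonal positive roots \cite{Ko}, using the long roots in type $BC_n$. The product of their reflections is $w_0$. So they are fixed by $\ii$, and their coroots span the fixed space of $\ii$. They give a homomorphism $\SL_2(\R)^k\to G$.

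We choose $\alpha$ in the given component so that no $\theta_i$ lies in the span of $\alpha$ and $\ii\alpha$. If $\ii$ is trivial on the component, one of any two adjacent simple roots will do. Otherwise the component is $A_n$ with $n\ge3$, $D_{2n+1}$ or $E_6$, and we take $\alpha$ orthogonal to $\ii\alpha$.

Fix $\e>0$ with $\rho(\alpha^\vee)\e<\log2$. Let $v_T\in\fa$ be the vector on which $\alpha$ and $\ii\alpha$ take the value $\e$, and all other simple roots take the value $T$. Then $v_T=\sum t_i\theta_i^\vee$, and each $t_i=\theta_i(v_T)/2$ tends to infinity with $T$.

Let $\Ga_0$ be a free subgroup of finite index in $\Z/2*\Z/3$. It acts on the trivalent tree; write $\|\ga\|$ for the translation length. Map the tree equivariantly to $\mathbb H^2$ with edges of length $2s$ and angles $2\pi/3$, and lift the resulting representation of $\Ga_0$ to $j_s:\Ga_0\to\SL_2(\R)$. Up to sign and conjugacy, $j_s(\ga)$ is a product of $\|\ga\|$ matrices $\op{diag}(e^s,e^{-s})k_\pm$, where $k_\pm$ is the rotation matrix of angle $\pm\pi/6$. After division by $e^s$, these converge as $s\to\infty$ to matrices with zero second row and upper left entry $\sqrt3/2$. So the logarithm of the spectral radius of $j_s(\ga)$ is $\|\ga\|(s+\log(\sqrt3/2)+o(1))$, uniformly in $\ga$.

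Put $s_i=t_i-\log(\sqrt3/2)$, and let $\varrho:\Ga_0\to G$ be induced by $(j_{s_1},\dots,j_{s_k})$. As $T\to\infty$,
$$\lambda(\varrho\ga)=\|\ga\|\,(v_T+o(1))\quad\text{uniformly in $\ga$.}$$
For large $T$, every simple root of $\lambda(\varrho\ga)$ is at least $\e\|\ga\|/2$. By the eigenvalue gap criterion \cite{KP}, $\varrho$ is Borel Anosov. The number of conjugacy classes with $\|\ga\|\le n$ has exponential growth rate $\log2$. So the ratio in \eqref{super} tends uniformly to $\log2/(\rho(\alpha^\vee)\e)>1$.
\end{proof}

We end with an ergodic measure that is neither carried by a closed orbit nor proportional to any $\mm_{\psi,w}$.

\begin{ex}\label{thin}
Let $G=\SL_3(\R)$. Then $\HH$ is the space of pairs $(\pm v,\pm f)$, where $v$ is a non-zero vector, $f$ a non-zero covector, and $f(v)=0$. Let $a,b$ be hyperbolic elements of the block $\SL_2(\Z)$ without a common eigenline in $\R^2$. Let $c\in\SL_3(\Z)$ have positive eigenvalues and irreducible characteristic polynomial. After conjugating $c$ in $\SL_3(\Z)$, the attracting flags of $a^{\pm1},b^{\pm1},c^{\pm1}$ are pairwise in general position.

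For large $n$, the group $\Ga=\langle a^n,b^n,c^n\rangle$ is a Borel Anosov Schottky group. It is Zariski dense, because its Zariski closure contains the block $\SL_2$ and $c^n$ preserves no proper rational subspace. The covector $e_3^*$ is fixed by $\Ga_1=\langle a^n,b^n\rangle$. For large $n$ its line lies outside the six ping-pong sets in the dual projective plane, and $c^{\pm n}$ moves it into the set of $c^{\pm1}$. So the stabilizer of $\pm e_3^*$ in $\Ga$ is $\Ga_1$.

Put the Burger--Roblin measure of $\Ga_1$ on $\{(\pm v,\pm e_3^*):0\neq v\in\R^2\}$, and sum its translates over $\Ga/\Ga_1$. The sum is Radon, because $\Ga e_3^*$ consists of integral covectors. It is ergodic and has no atoms. It is not $A$-quasi-invariant, because $A$ rescales $f$.
\end{ex}

\end{document}
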